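\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\allowdisplaybreaks

\title{Fluctuations of box counts in one-dimensional random geometry of multiplicative cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be the distribution function of a subcritical or critical multiplicative cascade, and let $N_r$ be the number of intervals of length $r=e^{-t}$ needed to cover $f(E)$. Box-counting dimension describes $\log N_r$ to within $o(t)$. We determine the true size of this error. For every $E\subset[0,1]$ we give a deterministic expression from which $\log N_r$ differs by $O(\sqrt t)$ with Gaussian tails, and by $O(\sqrt{t\log t})$ almost surely. Both rates are optimal, and the negative moment that we assume is necessary for the tail bound. For the convergent sequences studied by Falconer and Troscheit we find the dimension without their moment assumptions, correcting their formula for slowly convergent sequences. We then prove a central limit theorem and a law of the iterated logarithm for $\log N_r$, and identify a third term, of order $t^{1/3}$, governed by Brownian motion with parabolic drift.
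\end{abstract}

\section{Introduction}
Mandelbrot's multiplicative cascades \cite{Man,KP} are random measures on $[0,1]$, built by attaching an independent copy of a positive weight $W$ to each dyadic interval and multiplying the weights along nested intervals. If $f$ is the distribution function of such a measure, then $|f(x)-f(y)|$ is a random metric which serves as a one-dimensional model of quantum gravity. Benjamini and Schramm \cite{BS} proved, under a negative moment assumption, that $f$ sends a set of Hausdorff dimension $d$ to a set of Hausdorff dimension $s$, where
\[
 2^d=\frac{2^s}{\E(W^s)}.
\]
This is the KPZ relation of the model. Barral et al.\ \cite{BKNSW} extended it to critical cascades, and Duplantier and Sheffield \cite{DS} proved a version for expected box counts in Liouville quantum gravity.

Falconer and Troscheit \cite{FT} discovered that almost sure box counts behave differently: the box dimension of $f(E)$ is not a function of that of $E$. They gave upper and lower bounds for general sets, and their main theorem is a formula for the dimension when $E$ is a convergent sequence such as $\{n^{-p}\}$.

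A dimension formula locates the logarithm of the covering number at scale $e^{-t}$ only to within $o(t)$. We study what lies inside this error. Theorem \ref{thm:general} gives a deterministic approximation with the best possible error for every set. Theorems \ref{thm:dim}--\ref{thm:cube} turn the dimension formula for sequences into an expansion with terms of orders $t$, $t^{1/2}$ and $t^{1/3}$, and identify the laws of the two random terms.

We draw on several earlier ideas. Linear growth rates of random walks indexed by general trees were studied by Lyons and Pemantle \cite{LP} and by Benjamini and Peres \cite{BP}. The constraints in our variational problem are those of the generalised random energy model \cite{CCP}. Optimising over measures on the set, and finding a good measure by averaging a random extremal configuration, come from the theory of majorising measures of Fernique and Talagrand \cite{Fer,Tal}. The mechanism behind the term $t^{1/3}$ is that of cube root asymptotics in statistics \cite{Che,Gro,KiPo}.

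\subsection{Notation and definitions}
For a finite word $v$ in the letters $0,1$, let $|v|$ be its length, $v|j$ its prefix of length $j$, and $I_v$ the dyadic interval that it codes. These intervals are closed on the left and open on the right, except that the last interval of each generation contains $1$. For $x\in[0,1]$ we write $x|j$ for the word of length $j$ whose interval contains $x$. Logarithms are natural unless a base is shown.

Throughout, $W$ is positive and non-constant with $\E(W)=1$, and we are in one of two regimes:
\[
\begin{array}{ll}
\text{\emph{subcritical}:}& \E(W\log_2W)<1;\\[2pt]
\text{\emph{critical}:}& \E(W\log_2W)=1\ \text{ and, as in \cite{BKNSW}, }\ \E(W^{1+\eps})<\infty\text{ for some }\eps>0.
\end{array}
\]
Let $W_v$ be independent copies of $W$ indexed by the non-empty words. Put $X=-\log(W/2)$, $X_v=-\log(W_v/2)$ and $V(v)=\sum_{j=1}^{|v|}X_{v|j}$. The cascade measure $\mu$ is the limit of the measures giving mass $e^{-V(v)}$ to each $I_v$ with $|v|=n$, multiplied by $\sqrt n$ in the critical regime. We use the following facts from \cite{KP,BS,AS,BKNSW}. The function $f(x)=\mu([0,x))$ is almost surely continuous and strictly increasing, and
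\[
 |f(I_v)|=\mu(I_v)=e^{-V(v)}L_v ,
\]
where $L_v\in(0,\infty)$ is the total mass of the cascade built from the weights strictly below $v$. Each $L_v$ is distributed as $L=f(1)$, and
\begin{equation}\label{tail}
 \P(L>x)\le C/x\qquad(x>0).
\end{equation}
In the subcritical regime \eqref{tail} is Markov's inequality. In the critical regime it is due to Buraczewski \cite{Bur}; see \cite[Section 3]{BKNSW}.

For $0\le\lambda\le1$ let $\Lambda(\lambda)=\log\E(e^{-\lambda X})$, and let $Q_\lambda$ be the law with density $e^{-\lambda X-\Lambda(\lambda)}$ with respect to the law of $X$. Its mean and its relative entropy are
\[
 m(\lambda)=-\Lambda'(\lambda),\qquad J(\lambda)=-\lambda m(\lambda)-\Lambda(\lambda).
\]
The function $m$ is strictly decreasing with $m(1)\ge0$, and $J$ is strictly increasing with $J(0)=0$. We write $\gamma=-\E(\log_2W)\in(0,\infty]$ and $m_0=m(0)=\E(X)=(1+\gamma)\log2$.

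Let $N_r(A)$ be the least number of closed intervals of length $r$ that cover $A$. For non-empty $E\subset[0,1]$ our object of study is
\[
 H_E(t)=\log N_{e^{-t}}(f(E)).
\]
The lower and upper box dimensions of $f(E)$ are the lower and upper limits of $H_E(t)/t$ as $t\to\infty$.

\subsection{Statement of results}

\subsubsection{Box counts of images of general sets}
A \emph{profile} is a non-decreasing real sequence $b=(b_j)_{j\ge0}$ with $b_0=0$. A vector $\lambda\in[0,1]^n$ is \emph{admissible} for $(b,t)$ if $0\le n\le t^{3/2}$ and
\begin{equation}\label{adm}
 A_j:=\sum_{i=1}^jJ(\lambda_i)\le b_j\quad(1\le j\le n),\qquad \sum_{i=1}^nm(\lambda_i)\le t .
\end{equation}
Let $F(b,t)$ be the maximum of $b_n-A_n$ over admissible vectors of all lengths $n$. It is non-negative and non-decreasing in both $b$ and $t$. An atom $x$ of a probability measure $\nu$ has the profile $b^\nu_j(x)=-\log\nu(I_{x|j})$. We define
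\[
 \Gamma_E(t)=\sup_\nu\ \inf_{x:\,\nu\{x\}>0}F\big(b^\nu(x),t\big),
\]
where $\nu$ ranges over the purely atomic probability measures on $E$. Only the masses of intervals of generation $\lfloor t^{3/2}\rfloor$ matter, so this is a finite-dimensional problem, and $\Gamma_E(t)\le t^{3/2}\log 2$.

To motivate the definition, imagine a tree with $e^{b_j}$ vertices in generation $j$. About $e^{b_j-A_j}$ of its branches have increments that look like samples from $Q_{\lambda_1},\dots,Q_{\lambda_j}$. The first condition in \eqref{adm} says that such branches do not die out. The second says that their intervals have images of length at least about $e^{-t}$.

\begin{theo}[General formula with optimal error]\label{thm:general}
Suppose that $\E(W^{-u})<\infty$ for some $u>0$. There is a constant $C$, depending only on the law of $W$, such that for every non-empty $E\subset[0,1]$,
\begin{equation}\label{main}
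 \P\big(|H_E(t)-\Gamma_E(t)|>C\sqrt{ty}\,\big)\le Ce^{-y}\qquad(1\le y\le t).
\end{equation}
Moreover, for each such $E$, almost surely,
\begin{equation}\label{mainas}
 H_E(t)=\Gamma_E(t)+O\big(\sqrt{t\log t}\,\big).
\end{equation}
\end{theo}

In particular the box dimensions of $f(E)$ are the lower and upper limits of $\Gamma_E(t)/t$. Theorem \ref{thm:clt} below shows that neither the scale $\sqrt t$ nor the Gaussian decay in \eqref{main} can be improved. One might expect $\log\log t$ in place of $\log t$ in \eqref{mainas}, but this is false for general sets, whatever centring is used.

\begin{prop}\label{prop:sharp}
(a) Suppose that $\E(W^{-u})<\infty$ for some $u>0$. There is a countable compact set $E$ such that, for every deterministic function $g$, almost surely
\[
 \limsup_{t\to\infty}\frac{|H_E(t)-g(t)|}{\sqrt{t\log t}}>0 .
\]
(b) If \eqref{main} holds for $E=[0,1]$ with some deterministic function in place of $\Gamma_E$, then $\E(W^{-u})<\infty$ for some $u>0$.
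\end{prop}

\subsubsection{Random images of decreasing sequences with decreasing gaps}
For $p>0$ let $\mathcal S_p$ be the class of strictly decreasing sequences $\ba=(a_n)$ in $(0,1]$ such that $a_n-a_{n+1}$ is non-increasing and $-\log a_n/\log n\to p$. Put $E_\ba=\{a_n:n\ge1\}\cup\{0\}$ and $H_\ba=H_{E_\ba}$. For subcritical $W$ with all positive moments and one negative moment, Falconer and Troscheit \cite[Theorem 1.12]{FT} state that the box dimension of $f(E_\ba)$ is
\begin{equation}\label{FTformula}
 \sup_{x>0}\frac{1+\inf_{\theta>0}\big(x\theta+\log_2\E(W^\theta)\big)}{1+x+(1+\gamma)p}.
\end{equation}
We begin by finding the leading term under the standing assumptions alone.

\begin{theo}[Dimension]\label{thm:dim}
Almost surely, for all $p>0$ and all $\ba\in\mathcal S_p$, the box dimension of $f(E_\ba)$ exists. It is $0$ if $\gamma=\infty$, and otherwise it is the unique $s\in(0,1)$ with
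\begin{equation}\label{sdef}
 2^{\,1-p(1+\gamma)s}=\frac{2^s}{\E(W^s)} .
\end{equation}
\end{theo}

This agrees with \eqref{FTformula} only when $p$ is not too small. Taking $\theta=s$ shows that the ratio in \eqref{FTformula} is at most $s$ for every $x>-1$. By strict convexity, equality holds only at $x=-\E(W^s\log_2W)/\E(W^s)$. Hence \eqref{FTformula} equals $s$ if $\E(W^s\log W)\le0$ and is strictly smaller otherwise. The latter happens for all small $p$, since $s\to1$ as $p\to0$. Thus the supremum in \eqref{FTformula} should be taken over $x>-1$. The negative values of $x$ are lost at the end of the proof of \cite[Lemma 2.5]{FT}.

For the remaining terms assume that $\sigma^2=\operatorname{Var}(\log W)<\infty$, fix $p$, and put
\begin{equation}\label{consts}
 \kappa=\frac{p}{pm_0+m(s)},\qquad \beta=\frac{p}{2\kappa^3\Lambda''(s)},\qquad
 U_k=\sum_{j=1}^k\big(\log W_{0^j}-\E(\log W)\big).
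\end{equation}

\begin{theo}[Gaussian term]\label{thm:clt}
Suppose that $\sigma^2<\infty$ and let $\ba\in\mathcal S_p$. There is a deterministic function $\Phi_\ba(t)=st+o(t)$, given in \eqref{Phi}, such that
\[
 H_\ba(t)-\Phi_\ba(t)-sU_{\lfloor\kappa t\rfloor}
\]
is $o(\sqrt t)$ in probability and $o(\sqrt{t\log\log t})$ almost surely. Consequently $(H_\ba(t)-\Phi_\ba(t))/\sqrt t$ converges in law to $N(0,s^2\sigma^2\kappa)$, and almost surely, for both signs,
\[
 \limsup_{t\to\infty}\frac{\pm(H_\ba(t)-\Phi_\ba(t))}{\sqrt{2t\log\log t}}=s\sigma\sqrt\kappa .
\]
If $\log a_n=-p\log n+o(\sqrt{\log n})$, then $\Phi_\ba(t)$ may be replaced by $st$.
\end{theo}

It follows that $N_r(f(E_\ba))$ is not comparable to any deterministic function of $r$. To describe the next term, let $k_t$ be the least $k\ge0$ that maximises $N_{e^{-t}}\big(f(E_\ba\cap[2^{-k-1},2^{-k}))\big)$.

\begin{theo}[Cube root term]\label{thm:cube}
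Suppose that $\sigma^2<\infty$, and let $\ba\in\mathcal S_p$ satisfy $\log a_n=-p\log n+o((\log n)^{1/3})$. As $t\to\infty$,
\[
 \left(\frac{U_{\lfloor\kappa t\rfloor}}{\sigma\sqrt{\kappa t}},\ \
 \frac{H_\ba(t)-st-sU_{\lfloor\kappa t\rfloor}}{t^{1/3}},\ \
 \frac{k_t-\kappa t}{t^{2/3}}\right)
\]
converges in law to
\[
 \Big(\mathcal N,\ \max_{u\in\mathbb R}(s\sigma B_u-\beta u^2),\ \operatorname*{arg\,max}_{u\in\mathbb R}(s\sigma B_u-\beta u^2)\Big),
\]
where $\mathcal N$ is standard normal and $B$ is an independent two-sided standard Brownian motion.
\end{theo}

The last variable has a rescaled Chernoff distribution \cite{Che}. Groeneboom \cite{Gro} expressed its joint law with the maximum in terms of Airy functions.

\subsection{Log-normal $W$}
Let $\log W$ be normal with mean $-\sigma^2/2$ and variance $\sigma^2$. Then $\gamma=\sigma^2/\log4\in(0,1]$, where $\gamma=1$ is critical, and $J(\lambda)=\sigma^2\lambda^2/2$ and $m(\lambda)=m_0-\sigma^2\lambda$. Equation \eqref{sdef} becomes $\gamma s^2-(1+\gamma)(1+p)s+1=0$. With $\Delta=(1+\gamma)^2(1+p)^2-4\gamma$, the dimension, the dominant generation and the limiting variance are given by
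\[
 s=\frac{(1+\gamma)(1+p)-\sqrt\Delta}{2\gamma},\qquad
 \kappa=\frac{p}{\sqrt\Delta\,\log2},\qquad
 s^2\sigma^2\kappa=\frac{2\gamma ps^2}{\sqrt\Delta}.
\]
The expression \eqref{FTformula} falls below $s$ exactly when $s>1/2$, that is, when $p<(2-\gamma)/(2+2\gamma)$.

\section{Proofs}
Both of our lower bounds rest on the following observation. If $I_v$ meets $E$, then $f(I_v)$ contains an interval of length $\min\{r,\mu(I_v)\}$ within distance $r$ of $f(E)$. The $r$-neighbourhood of $f(E)$ has Lebesgue measure at most $3rN_r(f(E))$. Hence, for each $n$,
\begin{equation}\label{count}
 \sum_{|v|=n,\ I_v\cap E\ne\emptyset}\min\{1,\mu(I_v)/r\}\le3N_r(f(E)).
\end{equation}

\subsection{General bounds}
In this section we prove Theorem \ref{thm:general}. We assume that $\E(W^{-u})<\infty$, and $c,C$ denote positive constants depending only on the law of $W$. Fix $1\le y\le t$, and put $r=e^{-t}$ and $n_*=\lfloor t^{3/2}\rfloor$. We may assume that $t$ is large, since for bounded $t$ we can make $Ce^{-y}\ge1$.

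The function $\Lambda$ is $C^1$ on $[0,1]$ and smooth on $[0,1)$, with $\Lambda''>0$, $m'=-\Lambda''$ and $J'=\lambda\Lambda''$. In particular $c\lambda^2\le J(\lambda)\le C\lambda^2$. Further,
\begin{equation}\label{regimes}
\begin{array}{lll}
 m(\lambda)\ge c, & \Lambda''(\lambda)\le C/(1-\lambda)&\text{in the subcritical regime},\\[2pt]
 m(\lambda)\ge c(1-\lambda),\quad & \Lambda''(\lambda)\le C&\text{in the critical regime}.
\end{array}
\end{equation}
The first bound on $\Lambda''$ holds because $W^\lambda\log^2W\le W\log W/(1-\lambda)$ when $W\ge1$. Thus if $\sum_{j=1}^n m(\lambda_j)\le t$, then at most $Ct$ of the $\lambda_j$ are at most $9/10$, and in the subcritical regime $n\le Ct$.

\subsubsection{General upper bound}
We pass to the dual of the problem defining $F$, round its solution into a small family, and take a union bound over that family. We use the grid
\[
 g_i=\sin^2\frac{\pi i}{2K}\quad(1\le i\le K),\qquad K=4\big\lceil(t/y)^{1/4}\big\rceil .
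\]
Note that $(i/K)^2\le g_i\le C(i/K)^2$ and $g_{i+1}-g_i\le Ci/K^2$, and that $t/K^2$ and $K^2y$ are at most $C\sqrt{ty}$.

Fix $a\ge0$ and a profile $b$ with $F(b,t)\le a$. Let $n(b)$ be the greatest length of an admissible vector. A \emph{pair} of length $n\le n_*$ is a choice of $0\le\lambda_1\le\dots\le\lambda_n\le\theta\le1$ such that $\theta\ge g_1$, $\sum m(\lambda_j)\le t$, and $b_j=0$ whenever $\lambda_j=0$. Put
\[
 \Psi(\lambda,\theta)=t-\frac a\theta+\sum_{j=1}^n\frac{b_j-b_{j-1}+\Lambda(\lambda_j)}{\lambda_j},
\]
where a term with $\lambda_j=0$ is read as $-m_0$.

\begin{lem}\label{lem:dual}
(a) If $n\le n(b)$, then either $b_n\le a+Cy$ or there is a pair of length $n$ with $\Psi\le0$.

(b) There is a pair of length $n(b)$ with $\theta=1$ and $\Psi\le C\sqrt t$.
\end{lem}

\begin{proof}
Let $T_n(\theta)$ be the minimum of $\sum m(\lambda_j)$ over $\lambda\in[0,\theta]^n$ with $A_j\le b_j$ for all $j$. Truncating a minimiser shows that $T_n$ is continuous. Clearly $T_n(0)=nm_0$, and appending a zero gives $T_{n+1}(1)\le T_n(1)+m_0$. For $n\le n_*$ we have $n\le n(b)$ if and only if $T_n(1)\le t$.

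Rearranging a vector in increasing order does not increase any $A_j$, so there is a non-decreasing minimiser $\lambda$. Put $\lambda_{n+1}=\theta$. We claim that $A_j=b_j$ whenever $\lambda_j<\lambda_{j+1}$. Otherwise we could raise $J(\lambda_j)$ slightly and, if $j<n$, lower $J(\lambda_{j+1})$ by the same amount. This preserves the constraints and decreases $\sum m(\lambda_j)$, because $dm/dJ=-1/\lambda$. In particular, if $\theta>0$ then $b_j=0$ whenever $\lambda_j=0$. Since $\Lambda=-J-\lambda m$, summation by parts and the claim give
\begin{equation}\label{slack}
 \Psi(\lambda,\theta)=t-T_n(\theta)+\frac{b_n-A_n-a}{\theta}\qquad(\theta>0).
\end{equation}

(a) If $nm_0\le t$, the zero vector is admissible and $b_n\le a$. Otherwise choose $\theta$ with $T_n(\theta)=t$. The minimiser is admissible, so $b_n-A_n\le a$. If $\theta\ge g_1$ we are done by \eqref{slack}. If $\theta<g_1$, then $n\le Ct$ and $b_n\le a+Ctg_1^2\le a+Cy$.

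(b) Take the minimiser for $n=n(b)$ and $\theta=1$. If $n<n_*$, then $T_n(1)>t-m_0$, and \eqref{slack} gives $\Psi\le m_0$. The case $n=n_*$ occurs only in the critical regime. As $n_*m_0>t$, there is then $\theta'$ such that $\lambda'_j=\min\{\lambda_j,\theta'\}$ satisfies $\sum m(\lambda'_j)=t$. Hence $n_*m(\theta')\le t$, so $1-\theta'\le Ct/n_*$ by \eqref{regimes}. The vector $\lambda'$ is admissible and $(J+m)'=-(1-\lambda)\Lambda''$. Therefore
\begin{align*}
 \Psi(\lambda,1)&=t-a+b_n-\sum_j(J+m)(\lambda_j)\\
 &\le\sum_j\big((J+m)(\lambda'_j)-(J+m)(\lambda_j)\big)\le Cn_*(1-\theta')^2\le C\sqrt t.\qedhere
\end{align*}
\end{proof}

Given sets $\mathcal T_i\subset\{0,\dots,n_*\}$, call $(\lambda,\theta)$ \emph{simple} of length $n\le n_*$ if $\theta=g_q$ for some $q$ and there are $0=\tau_0\le\tau_1\le\dots\le\tau_q=n$, with $\tau_i\in\mathcal T_i$ for $1\le i<q$, such that $\lambda_j=g_i$ for $\tau_{i-1}<j\le\tau_i$.

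\begin{lem}\label{lem:round}
There are sets $\mathcal T_i$, independent of $a$ and $b$, with $1\le\#\mathcal T_i\le C(iy)^6$ and the following property. Every pair can be replaced by a simple $(\lambda,\theta)$ of the same length so that $\Psi$ increases by at most $C\sqrt{ty}$. If $\theta=1$, then $\theta$ is unchanged.
\end{lem}

\begin{proof}
The profile is non-decreasing and $\Lambda(\lambda)/\lambda$ is Lipschitz, so raising one $\lambda_j$ by $\eps$ increases $\Psi$ by at most $C\eps$. First raise to $g_1$ all the $\lambda_j$ below $g_1$. This costs at most $Ctg_1\le C\sqrt{ty}$.

Next we round the values. For $\lambda\in[g_i,g_{i+1}]$ write $1/\lambda=(1-\alpha)/g_i+\alpha/g_{i+1}$. Replace $\lambda$ by $g_{i+1}$ if $\chi<\alpha$ and by $g_i$ otherwise, where $\chi$ is uniform on $(0,1)$. Use the same $\chi$ for all the $\lambda_j$ and for $\theta$, so that their order is preserved. Now $\Psi$ is an affine function of the reciprocals plus $\sum G(1/\lambda_j)$, where $G(u)=u\Lambda(1/u)$ and $G''(u)=u^{-3}\Lambda''(1/u)$. The expected increase in $\Psi$ is therefore the sum of the errors made by interpolating $G$ linearly.

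Each error is at most $CK^{-2}m(\lambda_j)$. Indeed, if $i\le K-2$, then $\lambda$ and $1-\lambda$ vary by bounded factors on $[g_i,g_{i+1}]$, and $(g_{i+1}-g_i)^2\le CK^{-2}\lambda(1-\lambda)$. The error is then at most $CK^{-2}(1-\lambda)\sup_{[g_i,g_{i+1}]}\Lambda''$, and \eqref{regimes} applies. The last cell has length at most $CK^{-2}$. There the error is at most $CK^{-2}$ because $G$ is Lipschitz, and at most $CK^{-2}(1-\lambda)$ in the critical regime because $G''$ is bounded. Summing over $j$, some value of $\chi$ increases $\Psi$ by at most $Ct/K^2$. Fix this value, and let $g_q$ be the rounded $\theta$.

Finally we round the times $\tau_i=\#\{j:\lambda_j\le g_i\}$, $i<q$. Let $\delta_i$ be the largest power of $2$ not exceeding $\max\{1,t/i^4\}$, and round $\tau_i$ down to a multiple of $\delta_i$. The times stay ordered since $\delta_{i+1}$ divides $\delta_i$. This raises the $\lambda_j$ by a total of at most $\sum_i(g_{i+1}-g_i)\,t/i^4\le Ct/K^2$.

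If $i\le K/2$, the entries counted by $\tau_i$ were originally at most $g_{i+1}\le9/10$. So $\tau_i\le Ct$, and the rounded time takes at most $Ci^4$ values. If $i>K/2$, it takes at most $n_*+1\le C(K^4y)^{3/2}\le C(iy)^6$ values. These values form $\mathcal T_i$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $\nu$ be a purely atomic probability measure on $[0,1]$ and let $a\ge0$. For $\nu(I_v)>0$ put $b(v)=\max\{0,-\log(2\nu(I_v))\}$. Let $E'$ be the set of atoms $x$ whose profile $b^x=(b(x|j))_j$ satisfies $F(b^x,t)\le a$. Then
\[
 \P\big(N_r(f(E'))>e^{a+C\sqrt{ty}}\big)\le Ce^{-y}.
\]
\end{prop}

\begin{proof}
Note that $\sum_{|v|=j}e^{-b(v)}\le2$. For a word $v$ and a vector $\lambda$ of length at least $|v|$, put
\[
 \ell(v,\lambda)=-b(v)-\sum_{j=1}^{|v|}\big(\lambda_jX_{v|j}+\Lambda(\lambda_j)\big),\qquad\text{so that}\qquad
 \E\sum_{|v|=n}e^{\ell(v,\lambda)}\le2 .
\]
For each $i$, the simple $(\lambda,g_q)$ with $q>i$ have at most $(C(iy)^6)^i$ different initial segments $(\lambda_1,\dots,\lambda_{\tau_i})$. The total number of simple $(\lambda,\theta)$ is at most $K(n_*+1)(C(Ky)^6)^K\le e^{C\sqrt{ty}}$. By Markov's inequality, outside an event of probability $Ce^{-y}$ both of the following hold:
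\begin{gather}
 \ell(w,\lambda)\le Ci(y+\log i)\quad\text{for all simple }(\lambda,g_q),\ 1\le i<q\text{ and }|w|=\tau_i;\label{good1}\\
 \sum_{n\le n_*}\ \sum_{(\lambda,\theta)\text{ simple of length }n}\ \sum_{|v|=n}e^{\ell(v,\lambda)}\le e^{C\sqrt{ty}}.\label{good2}
\end{gather}
Let $(\lambda,\theta)$ be simple of length $|v|$, with $\theta=g_q$, and form $\Psi$ from the profile along $v$. Summation by parts gives
\[
 t-V(v)=\Psi(\lambda,\theta)+\frac{a+\ell(v,\lambda)}\theta+\sum_{i=1}^{q-1}\ell(v|\tau_i,\lambda)\Big(\frac1{g_i}-\frac1{g_{i+1}}\Big).
\]
By \eqref{good1} the last sum is at most $CK^2\sum_i(y+\log i)/i^2\le C\sqrt{ty}$. Thus
\begin{equation}\label{pointwise}
 \Psi(\lambda,\theta)\le C\sqrt{ty}\quad\Longrightarrow\quad e^{\theta(t-V(v))}\le e^{a+C'\sqrt{ty}}\,e^{\ell(v,\lambda)}.
\end{equation}

Let $\mathcal A=\{x|n:x\in E',\,n\le n(b^x)\}$ and $\mathcal B=\{x|n(b^x):x\in E'\}$. Put $z_v=e^{t-V(v)}$ on $\mathcal B$ and $z_v=\min\{1,e^{t-V(v)}\}$ on $\mathcal A\setminus\mathcal B$. In each generation at most $2e^{a+Cy}$ words of $\mathcal A\setminus\mathcal B$ have $b(v)\le a+Cy$. For every other $v\in\mathcal A$, Lemmas \ref{lem:dual} and \ref{lem:round} give a simple $(\lambda,\theta)$ with $\Psi\le C\sqrt{ty}$ and $z_v\le e^{\theta(t-V(v))}$. By \eqref{good2} and \eqref{pointwise},
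\begin{equation}\label{sumz}
 \sum_{v\in\mathcal A}z_v\le e^{a+C\sqrt{ty}}.
\end{equation}

For $x\in E'$, stop at the first $v=x|n$ with $\mu(I_v)\le r$ or $n=n(b^x)$. If $\mu(I_v)\le r$, then $v$ is the root or its parent is a word of $\mathcal A$ with mass greater than $r$. Otherwise $v\in\mathcal B$, and at most $2\mu(I_v)/r$ intervals cover $f(I_v)$. Hence
\[
 N_r(f(E'))\le1+4\sum_{v\in\mathcal A}z_v(1+L_v).
\]
Put $M=4^{n_*}e^t$. By \eqref{tail}, all $L_v$ with $|v|\le n_*$ are at most $M$ outside an event of probability $Ce^{-t}$, and $\E\min\{L,M\}\le Ct^2$. Within one generation the $L_v$ are independent of the $z_v$. So, in each generation, $\sum z_v\min\{L_v,M\}\le t^4e^y\sum z_v$ outside an event of probability $Ct^{-2}e^{-y}$. Summing over generations and using \eqref{sumz} completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{main}]
Let $C$ be the constant of Proposition \ref{prop:upper}, let $a=\Gamma_E(t)+1$, and let $\Omega$ be the event $N_r(f(E))\ge8e^{a+C\sqrt{ty}}$. Suppose that $\P(\Omega)>4Ce^{-y}$.

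Run through a fixed countable dense subset of $E$, keeping a point if its image is at distance more than $r$ from the images of those already kept. At least $N_r(f(E))/2$ points are kept. Let $\pi$ be the uniform probability measure on them, and put $\nu=\E(\pi\mid\Omega)$. This measure is deterministic and purely atomic. Let $E'$ be the corresponding set in Proposition \ref{prop:upper}. Since $\pi(E')\le2N_r(f(E'))/N_r(f(E))$,
\[
 \nu(E')\le\frac14+\frac{Ce^{-y}}{\P(\Omega)}<\frac12 .
\]
Let $\nu'$ be $\nu$ conditioned on the complement of $E'$. Then $\nu'\le2\nu$, so every atom $x$ of $\nu'$ satisfies $b^{\nu'}(x)\ge b^x$, and hence $F(b^{\nu'}(x),t)>a$. This contradicts $a>\Gamma_E(t)$.
\end{proof}

\subsubsection{General lower bound}
We tilt the weights along each branch and use the second moment method. The likelihood ratio has to be confined to a narrow tube, which we achieve by a block construction in the manner of Mogul'skii \cite{Mog}.

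\begin{lem}\label{lem:tube}
Let $\xi_1,\dots,\xi_n$ be independent and centred, with partial sums $M_j$. Split the indices into consecutive, possibly empty, blocks $B_1,\dots,B_l$ with block sums $\Sigma_i$. Suppose that $\E\Sigma_i^2\le w_i^2$, where $0<w_1\le\dots\le w_l$, and that $\E\Sigma_i^4\le K_0(\E\Sigma_i^2)^2$ for $i<l$, where $K_0\ge1$. Then there is a function $\rho\ge0$ of the $\xi_j$, with $\E\rho=1$, such that
\[
 \E(\rho\mid\xi_1,\dots,\xi_j)\le(8K_0)^i\,\one\{|M_j|\le6K_0w_i\}\qquad(j\in B_i).
\]
\end{lem}

\begin{proof}
For $i<l$, H\"older's inequality gives $(\E|\Sigma_i|)^2\ge\E\Sigma_i^2/K_0$. Since $\E\Sigma_i^\pm=\frac12\E|\Sigma_i|$, the Cauchy--Schwarz inequality shows that $\{\Sigma_i\ge0\}$ and $\{\Sigma_i\le0\}$ both have probability at least $1/(4K_0)$. Let $D_i$ be the event that all partial sums within $B_i$ have modulus at most $3K_0w_i$ and, if $i<l$, that $\Sigma_i(\Sigma_1+\dots+\Sigma_{i-1})\le0$. By Kolmogorov's inequality its conditional probability $p_i$, given the earlier blocks, is at least $1/(8K_0)$. On $D_1\cap\dots\cap D_{i-1}$, induction gives $|\Sigma_1+\dots+\Sigma_{i-1}|\le3K_0w_i$. So $\rho=\prod_i\one_{D_i}/p_i$ has the required properties.
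\end{proof}

\begin{lem}\label{lem:branch}
Let $\lambda\in[0,1]^n$ be admissible for $(b,t)$, and let $X_1,\dots,X_n$ be independent copies of $X$. There are a number $D\ge0$, a set $\mathcal U$ of at most $Ct$ indices, and a function $R\ge0$ of $(X_j)_{j\notin\mathcal U}$ with $\E R=1$, such that
\begin{enumerate}
\item[(i)] $R_j:=\E(R\mid X_1,\dots,X_j)\le1+\exp(b_j-b_j^{1/3}-y)$ for $0\le j\le n$;
\item[(ii)] $R\le e^{A_n-D}$;
\item[(iii)] $\sum_{j\notin\mathcal U}X_j+m_0\#\mathcal U\le t+D+C\sqrt{ty}$ on $\{R>0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $\lambda$ non-decreasing. Let $n_1\le Ct$ be the number of $j$ with $\lambda_j\le1/2$, and put $n_2=\min\{n,n_1+\lceil C_2\sqrt{ty}\,\rceil\}$. The constants $C_1,C_2\ge1$ will be chosen below. We construct $R$ as a product of two independent factors of mean one. A factor involving no indices is $1$.

\medskip\noindent
\emph{Step 1: lowering the small tilts.} The function $\omega(A)=(A-C_1y-C_1A^{1/3})^+$ is convex on $[0,\infty)$, with $0\le\omega'\le1$ and $\int_0^\infty(1-\omega')^2\le Cy$. For $j\le n_1$ let $\eps_j$ be the average of $1-\omega'$ over $[A_{j-1},A_j]$, with $\eps_j=1$ if $\lambda_j=0$. Define $\lambda'_j$ by
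\[
 J(\lambda_j')=(1-\eps_j)J(\lambda_j)=\omega(A_j)-\omega(A_{j-1}).
\]
Then $\lambda'_j$ is non-decreasing. Since $J(\lambda_j)-J(\lambda'_j)\ge c\lambda_j(\lambda_j-\lambda_j')$, we have $\lambda_j-\lambda_j'\le C\eps_j\lambda_j$. By the Cauchy--Schwarz inequality,
\[
 \sum_{j\le n_1}(\lambda_j-\lambda_j')\le C\sqrt{n_1}\Big(\sum_{j\le n_1}\eps_j^2(A_j-A_{j-1})\Big)^{1/2}\le C\sqrt{ty}.
\]
Now replace by $0$ those $\lambda_j'$ that are less than $t^{-1/2}$; these are the first $n_0$, say. As $m$ is Lipschitz on $[0,1/2]$,
\begin{equation}\label{lowcost}
 n_0m_0+\sum_{n_0<j\le n_1}m(\lambda_j')\le\sum_{j\le n_1}m(\lambda_j)+C\sqrt{ty}.
\end{equation}
For $n_0<j\le n_1$ we have $0<A'_j:=\sum_{i\le j}J(\lambda_i')\le A_j-C_1y-C_1A_j^{1/3}$. In particular $A_j\ge1$.

\medskip\noindent
\emph{Step 2: the first factor.} For $n_0<j\le n_1$ give $X_j$ the law $Q_{\lambda_j'}$, and put $\xi_j=\lambda_j'(m(\lambda_j')-X_j)$. Under this law the $\xi_j$ are centred, with $\E\xi_j^2\le CJ(\lambda'_j)$ and $\E\xi_j^4\le C(\E\xi_j^2)^2$. The density of the new law on the coordinates up to $j$ is $\exp(A_j'+M_j)$. Apply Lemma \ref{lem:tube} under the new law, with $B_i=\{j:(i-1)^3\le A_j'<i^3\}$ and $w_i=Ci$. Our first factor is $\rho\exp(A'_{n_1}+M_{n_1})$. For a constant $C_0$ that does not depend on $C_1$, it gives $R_j\le\exp(A_j'+C_0+C_0A_j^{1/3})$. Taking $C_1=C_0+1$, we obtain for $n_0<j\le n_1$
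\begin{equation}\label{marginal}
 R_j\le\exp(A_j-A_j^{1/3}-y).
\end{equation}

Where this factor is positive, $|M_j|\le C(1+A'_j)^{1/3}\le Ct^{1/3}(\lambda_j')^{2/3}$, because $A_j'\le Ct(\lambda_j')^2$ and $t(\lambda_j')^2\ge1$. Put $u_j=1/\lambda_j'$ and $u_{n_1+1}=0$. Summation by parts gives
\begin{equation}\label{lowsum}
 \sum_{n_0<j\le n_1}\big(X_j-m(\lambda_j')\big)\le\sum_{n_0<j\le n_1}|M_j|(u_j-u_{j+1})\le Ct^{1/3}\int_0^{\sqrt t}u^{-2/3}\,du\le C\sqrt t .
\end{equation}

\medskip\noindent
\emph{Step 3: the second factor.} Sums in this step are over $n_2<j\le n$ unless indicated, so that $\lambda_j>1/2$. Give $X_j$ the law $Q_{\lambda_j}$ conditioned on $|X|\le\sqrt t$. Let $q_j$ be the probability removed, let $m(\lambda_j)+\delta_j$ be the new mean, and put $\xi_j=\lambda_j(m(\lambda_j)+\delta_j-X_j)$. We claim that, under the new law,
\begin{equation}\label{trunc}
 \sum q_j\le C\sqrt t,\quad \sum(1-\lambda_j)|\delta_j|\le C\sqrt t,\quad \sum\delta_j^-\le C,\quad \sum\E\xi_j^2\le Ct^{3/2}.
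\end{equation}
To see this, let $e_j=\int_{|X|>\sqrt t}|X|\,dQ_{\lambda_j}\le C$. Then $q_j\le e_j/\sqrt t\le 1/2$, and
\[
 (1-q_j)\delta_j=\int_{|X|>\sqrt t}(m(\lambda_j)-X)\,dQ_{\lambda_j},
\]
so $|\delta_j|\le Ce_j$. The density of $Q_{\lambda_j}$ is at most $2e^{-\lambda_jX}$, and only $X>\sqrt t$ contributes negatively to the integral, so $\delta_j^-\le Ce^{-\sqrt t/2}$. In the subcritical regime there are at most $Ct$ terms, $\E\xi_j^2\le C\sqrt t$, and $e_j\le Ce^{-(1-\lambda_j)\sqrt t}$ because $\E(|X|(1+e^{-X}))<\infty$. In the critical regime there are at most $t^{3/2}$ terms, $\E\xi_j^2\le C$, and $e_j\le Ce^{-c\sqrt t}$. In both cases \eqref{trunc} follows.

We have $|\xi_j|\le2\sqrt t$ and $\E\xi_j^2\le t$. Split the indices into at most $C\sqrt t$ blocks of variance at most $2t$, all but the last having variance at least $t$. Lemma \ref{lem:tube} applies with $K_0=7$ and $w_i=\sqrt{2t}$. Our second factor is $\rho$ times the density of the new law. On its support, the $j$th coordinate contributes $J(\lambda_j)-\lambda_j\delta_j+\xi_j-\log(1-q_j)$ to the logarithm of that density. The first factor is at most $e^{A_{n_1}}$. Hence, for $j>n_2$,
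\[
 R_j\le\exp\Big(A_j-(A_{n_2}-A_{n_1})-\sum_{n_2<i\le j}\lambda_i\delta_i+C_3\sqrt t\Big),
\]
where $C_3$ does not depend on $C_2$. Here $A_{n_2}-A_{n_1}\ge C_2J(1/2)\sqrt{ty}$ and $A_j^{1/3}\le C\sqrt t$. So for large $C_2$ we again have $A_j\ge1$ and \eqref{marginal}, and also (ii) with $D=(\sum\lambda_j\delta_j)^+$. If $n_2=n$, then $D=0$ and (ii) is the bound on the first factor.

Where the second factor is positive, all partial sums of the $\xi_j$ are $O(\sqrt t)$. Since $1/\lambda_j\in[1,2]$ is monotone, summation by parts and \eqref{trunc} give
\begin{equation}\label{highsum}
 \sum X_j\le\sum m(\lambda_j)+D+C\sqrt t .
\end{equation}

Finally, let $\mathcal U=\{j\le n_0\}\cup\{n_1<j\le n_2\}$, so that $R_j=R_{j-1}$ for $j\in\mathcal U$. Property (i) follows from \eqref{marginal}, as $A_j\le b_j$ and $A-A^{1/3}$ increases for $A\ge1$. Property (iii) follows from \eqref{lowcost}, \eqref{lowsum} and \eqref{highsum}.
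\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:general}]
We first recall why $L$ has a negative moment. Choose $c$ with $\P(L\ge c)\ge1/2$, and let $\tau$ be the first $i$ with $L_{0^{i-1}1}\ge c$. Then $L\ge c\exp(-V(0^{\tau-1}1))$, and $\tau$ is independent of all the $V(0^{i-1}1)$. So $\E(L^{-\eps})\le c^{-\eps}\sum_i2^{1-i}(\E e^{\eps X})^i$, which is finite for small $\eps>0$.

Put $a=\Gamma_E(t)-1$. Choose $\nu$ such that each atom $x$ has an admissible vector for $(b^\nu(x),t)$, of length $n(x)$, with $b_{n(x)}-A_{n(x)}\ge a$. Write $v(x)=x|n(x)$. Apply Lemma \ref{lem:branch} to the variables $X_{x|j}$ to obtain $R^x$, $D^x$ and $\mathcal U^x$. Put $Y=\sum_x\nu\{x\}R^x$, so that $\E Y=1$.

For atoms $x,x'$ let $j$ be the largest integer at most $n(x)$ with $x|j=x'|j$. Integrating out the later variables on the branch of $x$, and writing $b=b^\nu(x)$,
\[
 \E(R^xR^{x'})=\E(R^x_jR^{x'})\le1+\exp(b_j-b_j^{1/3}-y).
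\]
For fixed $x$, the $x'$ with $b_j\ge k$ lie in a single dyadic interval of $\nu$-measure at most $e^{-k}$. Hence
\[
 \operatorname{Var}Y\le e^{-y}\sum_{k\ge0}e^{-k}e^{k+1-k^{1/3}}\le Ce^{-y}.
\]

Let $\Omega_x$ be the event that $\sum_{j\in\mathcal U^x}(X_{x|j}-m_0)\le C\sqrt{ty}$ and $L_{v(x)}\ge e^{-Cy}$. It is independent of $R^x$. For suitable $C$, Chernoff's bound and the negative moment of $L$ give $\P(\Omega_x^c)\le Ce^{-y}$. Thus $Y'=\sum_x\nu\{x\}R^x\one_{\Omega_x}$ satisfies $\E(Y-Y')\le Ce^{-y}$. By the inequalities of Chebyshev and Markov, $Y'\ge1/2$ outside an event of probability $Ce^{-y}$.

On $\Omega_x\cap\{R^x>0\}$, property (iii) gives $\mu(I_{v(x)})/r\ge\exp(-D^x-C\sqrt{ty})$. By (ii), on the same event,
\[
 \nu(I_{v(x)})R^x\le e^{-a-D^x}\le e^{-a+C\sqrt{ty}}\min\{1,\mu(I_{v(x)})/r\}.
\]
The atoms with $v(x)=v$ have total mass at most $\nu(I_v)$. So \eqref{count} gives
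\[
 Y'\le3(n_*+1)e^{-a+C\sqrt{ty}}N_r(f(E)),
\]
and this proves the lower bound in \eqref{main}.

For integer $t$, \eqref{mainas} follows from \eqref{main} with $y=2\log t$ and the Borel--Cantelli lemma. It extends to real $t$ because $H_E$ and $\Gamma_E$ are non-decreasing and $H_E(t+1)\le H_E(t)+\log3$.
\end{proof}

\subsection{Box counts of images of decreasing sequences}
We now drop the assumption of a negative moment. The tree of $E_\ba$ is essentially a family of full binary trees attached to the ray $0^\infty$. We estimate these trees to within polynomial factors, which reduces $H_\ba$ to a functional of the random walk $S_k=V(0^k)$.

Let $\phi=\log2+\Lambda$. This function is continuous and strictly convex on $[0,1]$, is smooth on $(0,1)$, and decreases from $\log2$ to $0$. Equation \eqref{sdef} reads $\phi(s)=pm_0s$, so it has a unique root in $(0,1)$ when $m_0<\infty$. For $d\ge0$ and $z\in\mathbb R$ put
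\[
 \psi(d,z)=\min_{0\le\theta\le1}\big(\theta z+d\phi(\theta)\big).
\]
This function is concave, homogeneous of degree one, $1$-Lipschitz in each variable, and at most $d\log2$. If $d>0$ and $z=d\,m(\theta)$, then $\theta$ is the unique minimiser.

\subsubsection{Upper and lower bounds for full subtrees}

\begin{lem}\label{lem:fullupper}
Let $\mathcal W$ be a set containing at most one word of each length. Almost surely, for all large $t$, all $w\in\mathcal W$ with $|w|\le t^2$ and all integers $0\le d\le t^2$, the following holds. If $A\subset I_w$ has at most one point in each dyadic interval of generation $|w|+d$, then
\[
 N_{e^{-t}}(f(A))\le1+t^{9}e^{\psi(d,\,t-V(w))}.
\]
\end{lem}

\begin{proof}
Let $Z$ be the number of words $v$ with prefix $w$ such that $|v|\le|w|+d$ and $\mu(I_v)>e^{-t}$. Stop each branch from $w$ when the mass first drops to $e^{-t}$ or below, or at generation $|w|+d$. This gives $N_{e^{-t}}(f(A))\le1+2Z$. By \eqref{tail}, $\P(L>x)\le Cx^{-\theta}$ for all $\theta\in[0,1]$. Hence
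\[
 \E(Z\mid V(w))\le C\min_\theta\sum_{j=0}^de^{\theta(t-V(w))+j\phi(\theta)}\le C(d+1)e^{\psi(d,\,t-V(w))}.
\]
For integer $t$, the probability that $Z>t^8e^{\psi(d,\,t-V(w))}$ for one of the $O(t^4)$ choices of $(w,d)$ is therefore $O(t^{-2})$. Apply the Borel--Cantelli lemma, and pass to real $t$ by monotonicity.
\end{proof}

Let $Z_d(z)=\sum_{|v|=d}\min\{1,e^z\mu(I_v)\}$. A superscript $w$ will denote the corresponding quantity for the cascade below the word $w$. The next lemma is a rough form of Biggins' local limit theorem \cite{Big}, with control of the random constant.

\begin{lem}\label{lem:fulllower}
Let $\Theta\subset(0,1)$ be a compact interval. There are a constant $C$ and a finite random variable $\eta\ge0$ such that
\begin{equation}\label{Zlower}
 \log Z_d(z)\ge\psi(d,z)-C\log(d+1)-\eta\qquad\text{for all integers }d\ge0\text{ and all }z\in d\,m(\Theta).
\end{equation}
If $\E|\log W|^q<\infty$ for some $q\ge1$, then $\E(\eta^q)<\infty$.
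\end{lem}

\begin{proof}
Let $\Theta'\subset(0,1)$ be a compact interval with $\Theta$ in its interior. For $\theta\in\Theta'$ and $z=d\,m(\theta)$ put
\[
 Y=\sum_{|v|=d}e^{-\theta V(v)-d\phi(\theta)}\,\one\{z-A\le V(v)\le z,\ L_v\ge1/A\}.
\]
For a large constant $A$, the Berry--Esseen theorem under $Q_\theta$ gives $\E Y\ge c/\sqrt d$ for large $d$, uniformly in $\theta$. Without the indicator, the sum is a martingale in $d$. Choose $\alpha\in(1,2]$ with $\alpha\max\Theta'\le1$. By the von Bahr--Esseen inequality, its $j$th increment has $\alpha$th absolute moment at most $Ce^{j(\phi(\alpha\theta)-\alpha\phi(\theta))}\le Ce^{-cj}$. So $\E(Y^\alpha)\le C$, and H\"older's inequality gives $\P(Y\ge\E Y/2)\ge d^{-C}$. Since $Z_d(z)\ge A^{-1}e^{\psi(d,z)-A}Y$, for large $d$ we have
\begin{equation}\label{polyprob}
 \P\big(Z_d(z)\ge d^{-1}e^{\psi(d,z)}\big)\ge d^{-C}\qquad(z\in d\,m(\Theta')).
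\end{equation}

We amplify this using the inequality
\begin{equation}\label{subtree}
 Z_d(z)\ge e^{-V(w)^+}Z^w_{d-|w|}(z)\qquad(|w|\le d).
\end{equation}
Enlarge $A$ so that $\P(X\le A)\ge9/10$. The words all of whose increments are at most $A$ form a Galton--Watson tree with bounded offspring of mean at least $9/5$. With positive probability it has at least $(3/2)^j$ words in every sufficiently late generation $j$. Take $j=\lceil C'\log d\rceil$ with $C'$ large, and apply \eqref{polyprob} at depth $d-j$ to the independent cascades below these words. Given that there are $(3/2)^j$ of them, the probability that all fail is at most $e^{-d}$, for each of the $O(d)$ integers $z$ within distance $1$ of $d\,m(\Theta)$. By the Borel--Cantelli lemma, \eqref{subtree} and monotonicity in $z$, the bound \eqref{Zlower} holds for some finite $\eta$ with positive probability; finitely many small $d$ are absorbed into $\eta$. So there is a constant $\eta_0$ such that \eqref{Zlower} holds with $\eta=\eta_0$ with positive probability. Call a cascade \emph{good} in this case.

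Let $\tau$ be the first $i\ge1$ for which the cascade below $0^{i-1}1$ is good, and let $w=0^{\tau-1}1$. Then $\tau$ is geometric and independent of all the $X_{0^i}$ and $X_{0^{i-1}1}$. If $d\ge\tau$, use \eqref{subtree} and then decrease $z$ to $z'=z(d-\tau)/d$, noting that $\psi(d-\tau,z')\ge\psi(d,z)-\tau\log2$. If $d<\tau$, use $Z_d(z)\ge e^{-V(w)^+}Z_0^w(0)$ and $\psi(d,z)\le\tau\log2$. In both cases \eqref{Zlower} holds with $\eta=\eta_0+\tau\log2+V(w)^+$, which has the stated moments.
\end{proof}

\subsubsection{Box dimension of $f(E_\ba)$}
Let $\ba\in\mathcal S_p$. For large $k$, choose $n$ with $a_{n+1}<2^{-k-1}\le a_n$, and put
\[
 d_k=\Big\lceil\log_2\frac{2^{-k}}{a_n-a_{n+1}}\Big\rceil .
\]
Put $d_k=0$ if this is undefined or negative. As the gaps decrease, $E_\ba\cap I_{0^k1}$ has at most one point in each interval of generation $k+d_k$, while $E_\ba$ meets every interval of generation $k+d_k-1$ in $I_{0^{k+1}}$, for large $k$.

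For $0<\alpha\le1$ we have
\begin{equation}\label{dk}
 \log a_n=-p\log n+o((\log n)^\alpha)\quad\Longrightarrow\quad d_k=k/p+o(k^\alpha).
\end{equation}
Indeed, fix $\eps>0$ and let $n'=\lceil n\exp(\eps(\log n)^\alpha)\rceil$. For large $n$ we have $a_{n'}\le a_n/2$, and monotonicity of the gaps gives $a_n/(2n')\le a_n-a_{n+1}\le2a_{\lfloor n/2\rfloor}/n$. So $\log(a_n-a_{n+1})=-(p+1)\log n+o((\log n)^\alpha)$, and \eqref{dk} follows. The case $\alpha=1$ applies to all of $\mathcal S_p$.

Suppose that $m_0<\infty$, so that $\kappa$, $\beta$ and $U_k=m_0k-S_k$ are defined by \eqref{consts}. Put
\begin{equation}\label{Phi}
 \Phi_\ba(t)=\max_{k\ge0}\psi(d_k,t-m_0k),\qquad \Phi^*_\ba(t)=\max_{k\ge0}\psi(d_k,t-S_k).
\end{equation}
Consider the concave function $h(u)=\psi(u/p,1-m_0u)$ for $u\ge0$. Taking $\theta=s$ gives $h(u)\le s$, with equality exactly when $s$ is the minimiser, that is, when $u=\kappa$. Taking $\theta=1$ gives $h(u)\le1-m_0u$. By \eqref{dk} and the strong law of large numbers, the $k$th terms in \eqref{Phi} are $t\,h(k/t)+o(k)$ as $k\to\infty$, uniformly in $t$. Thus, almost surely, the following holds for both maxima and all $\ba$.
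\begin{quote}
$(*)$ The maximum is $st+o(t)$. Any $k$ whose term is $st+o(t)$ satisfies $k/t\to\kappa$. Whenever $k/t\to\kappa$, the minimising $\theta$ in the $k$th term tends to $s$.
\end{quote}
The last assertion holds because $(t-m_0k)/d_k$ and $(t-S_k)/d_k$ then tend to $m(s)$.

\begin{prop}\label{prop:reduce}
Suppose that $m_0<\infty$, and let $\Theta\subset(0,1)$ be a compact interval. There are identically distributed variables $\eta_k\ge0$, with a finite $q$th moment if $\E|\log W|^q<\infty$ and $q\ge1$, such that the following holds almost surely. For every $p$ with $s$ in the interior of $\Theta$, every $\ba\in\mathcal S_p$ and all large $t$,
\[
 \Phi_\ba^*(t)-C\log t-\eta_{k^*}\le H_\ba(t)\le\Phi_\ba^*(t)+C\log t,
\]
where $k^*$ is the least index attaining $\Phi^*_\ba(t)$.
\end{prop}

\begin{proof}
Almost surely $S_k\ge k/2$ and $L_{0^k}\le k^2$ for large $k$, by the strong law and \eqref{tail}. So for large $t$ one interval of length $e^{-t}$ covers $f(I_{0^{\lceil3t\rceil}})$. Apart from finitely many $k$, which contribute a bounded number of points, Lemma \ref{lem:fullupper} gives
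\begin{equation}\label{blockupper}
 N_{e^{-t}}\big(f(E_\ba\cap I_{0^k1})\big)\le1+t^9e^{\psi(d_k,\,t-S_k)}\qquad(k\le3t).
\end{equation}
Summing over $k$ proves the upper bound.

For the lower bound take $k=k^*$ and $w=0^{k+1}$. By \eqref{count},
\[
 3N_{e^{-t}}(f(E_\ba))\ge Z^w_{d_k-2}(t-S_{k+1}).
\]
By $(*)$, $(t-S_{k+1})/(d_k-2)\to m(s)$, so Lemma \ref{lem:fulllower} applies for large $t$. As $\psi$ is Lipschitz, the claim follows with $\eta_k=|X_{0^{k+1}}|+\eta^{0^{k+1}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
If $m_0<\infty$, then $\eta_k=o(k)$ almost surely by the Borel--Cantelli lemma. Apply $(*)$ and Proposition \ref{prop:reduce} with $\Theta=[1/i,1-1/i]$ for all $i\ge3$.

If $m_0=\infty$, the covering argument leading to \eqref{blockupper} still applies, and $S_k/k\to\infty$. For each $\theta\in(0,1)$ we get $\psi(d_k,t-S_k)\le\theta t-\theta S_k+d_k\log2\le\theta t+O(1)$, uniformly in $k$. So the upper box dimension is at most $\theta$, and hence is $0$.
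\end{proof}

\subsubsection{The Gaussian and cube root terms}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Now $\E(\eta_k^2)<\infty$, so $\eta_k=o(\sqrt k)$ and $H_\ba(t)=\Phi_\ba^*(t)+o(\sqrt t)$ almost surely. Let $k'$ attain $\Phi_\ba(t)$. Let $\theta'$ be the minimiser for $\psi(d_{k'},t-S_{k'})$, and let $\theta^*$ be the minimiser for $\psi(d_{k^*},t-m_0k^*)$. Substituting each into the other formula in \eqref{Phi} gives
\[
 \theta'U_{k'}\le\Phi_\ba^*(t)-\Phi_\ba(t)\le\theta^*U_{k^*}.
\]
By $(*)$, $\theta',\theta^*\to s$ and $k'/t,\,k^*/t\to\kappa$ almost surely. Each bound therefore differs from $sU_{\lfloor\kappa t\rfloor}$ by $o(\sqrt t)$ in probability, by Kolmogorov's inequality. The difference is also $o(\sqrt{t\log\log t})$ almost surely, by the equicontinuity in Strassen's functional law of the iterated logarithm. The two limit theorems now follow from those for $U_k$. For the last assertion, \eqref{dk} with $\alpha=1/2$ gives $\Phi_\ba(t)=t\max_kh(k/t)+o(\sqrt t)=st+o(\sqrt t)$.
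\end{proof}

At $m(s)$ the function $\psi(1,\cdot)$ has first derivative $s$ and second derivative $-1/\Lambda''(s)$. Taylor's theorem, homogeneity and $\phi(s)=pm_0s$ therefore give
\begin{equation}\label{taylor}
 \psi(k/p,\,t-m_0k+z)=st+sz-(\beta+o(1))\frac{(k-\kappa t-\kappa z)^2}{t}\qquad\text{as }\frac kt\to\kappa,\ \frac zt\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Put $k_0=\lfloor\kappa t\rfloor$. For $k=k_0+\lfloor ut^{2/3}\rfloor\ge0$ let
\[
 \mathcal Z_t(u)=t^{-1/3}\big(\psi(d_k,t-S_k)-st-sU_{k_0}\big).
\]
By \eqref{dk}, replacing $d_k$ by $k/p$ changes this by $o(1)$, uniformly for $k\le2\kappa t$. With probability tending to $1$ we have $\max_{k\le2\kappa t}|U_k|\le t^{3/5}$. So \eqref{taylor}, with $z=U_k$, shows that
\[
 \mathcal Z_t(u)-\big(st^{-1/3}(U_k-U_{k_0})-\beta u^2\big)\longrightarrow0
\]
in probability, uniformly on each interval $[-M,M]$. By Donsker's theorem, $\mathcal Z_t$ converges in law, uniformly on compact sets, to $s\sigma B_u-\beta u^2$. The convergence is joint with that of $U_{k_0}/(\sigma\sqrt{\kappa t})$ to an independent normal variable, because the increments in the window $|u|\le M$ contribute only $o(\sqrt t)$ to $U_{k_0}$ in probability.

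Next we exclude large $|u|$. Fix a small $\eps>0$. By $(*)$, almost surely $\mathcal Z_t\to-\infty$ uniformly on $|k-\kappa t|>\eps t$. For $|k-\kappa t|\le\eps t$ and $|u|\ge M\ge1$, \eqref{taylor} gives, with probability tending to $1$,
\[
 \mathcal Z_t(u)\le st^{-1/3}|U_k-U_{k_0}|-\beta u^2/4 .
\]
By Kolmogorov's inequality, the first term exceeds $\beta u^2/8$ somewhere in $2^iM\le|u|\le2^{i+1}M$ with probability at most $C(2^iM)^{-3}$. Summing over $i\ge0$,
\[
 \limsup_{t\to\infty}\P\Big(\sup_{|u|\ge M}\mathcal Z_t(u)>-\beta M^2/8\Big)\le CM^{-3}.
\]
The limit process is continuous, tends to $-\infty$ as $|u|\to\infty$, and almost surely has a unique maximiser \cite[Lemma 2.6]{KiPo}. By the continuous mapping theorem, $\max\mathcal Z_t$ converges in law to its maximum. Jointly, any random point at which $\mathcal Z_t$ is within $o(1)$ in probability of $\max\mathcal Z_t$ converges in law to its maximiser.

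In particular $(k^*-\kappa t)/t^{2/3}$ is tight. Since $\E(\eta_1^2)<\infty$, we have $t^{2/3}\P(\eta_1>\delta t^{1/3})\to0$ for each $\delta>0$. A union bound over the window gives $\eta_{k^*}=o(t^{1/3})$ in probability. By Proposition \ref{prop:reduce},
\[
 H_\ba(t)=st+sU_{k_0}+t^{1/3}\max\mathcal Z_t+o(t^{1/3})\quad\text{in probability}.
\]
Finally, the block $k_t$ needs at least $c\,e^{H_\ba(t)}/t$ intervals. So \eqref{blockupper} gives $\psi(d_{k_t},t-S_{k_t})\ge H_\ba(t)-C\log t$. Hence $(k_t-k_0)/t^{2/3}$ is a near-maximiser of the kind just considered.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(a) We attach full trees to almost disjoint rays, so that their fluctuations are essentially independent. For $l\ge2$ put $n_l=l^5$ and $w_l=0^{l-1}10^{n_l-l}$, and let
\[
 E_l=\{2^{-l}+j2^{-2n_l}:0\le j<2^{n_l}\},\qquad E=\{0\}\cup\bigcup_{l\ge2}E_l .
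\]
Thus $E_l$ has exactly one point in each interval of generation $2n_l$ in $I_{w_l}$. Take $s,\kappa,h$ for $p=1$, and put $t_l=n_l/\kappa$ and $z_l=m_0n_l-V(w_l)$. As $X$ has exponential moments, almost surely $z_l=O(\sqrt{n_l\log l})$.

Let $t=t_l$ be large. By \eqref{taylor},
\[
 \psi(n_l,t-V(w_l))=st+sz_l+O(\log l).
\]
By \eqref{taylor} and concavity, $s-h(u)\ge c\min\{|u-\kappa|,|u-\kappa|^2\}$. For $i\ne l$ we have $|n_i/t-\kappa|\ge c/l$, so $t\,h(n_i/t)\le st-c\max\{t,n_i\}^{3/5}$. This loss dominates $|z_i|$, and hence $\psi(n_i,t-V(w_i))\le st-c't^{3/5}$.

As before, one interval covers $f(I_{0^{\lceil3t\rceil}})$, which leaves $O(t)$ sets $E_i$. Those with $n_i>t^2$ need one interval each, since $V(w_i)\ge n_i/2$ and $L_{w_i}\le n_i$ for large $i$. Apply Lemma \ref{lem:fullupper} to the others. For a lower bound apply \eqref{count} and Lemma \ref{lem:fulllower} to $E_l$, noting that $\eta^{w_l}=O(l)$. Altogether, almost surely,
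\[
 H_E(t_l)=st_l+sz_l+O(l)=st_l+sz_l'+O(l),
\]
where $z_l'$ is the part of $z_l$ that comes from the last $n_l-l$ increments.

The $z_l'$ are independent. The Berry--Esseen theorem, whose error here is $O(l^{-5/2})$, gives $\P(\pm z_l'>\sigma\sqrt{n_l\log l}\,)\ge1/l$ for large $l$ and both signs. For each $l$ choose the sign of $st_l-g(t_l)$. By the second Borel--Cantelli lemma, almost surely $|H_E(t_l)-g(t_l)|\ge c\sqrt{t_l\log t_l}$ infinitely often.

(b) For $E=[0,1]$ we have $H_E(t)=\log\lceil Le^t\rceil$. Taking $y$ large and fixed in \eqref{main} shows that the centring is $t+O(\sqrt t)$. Taking $y=ct$ with $c$ small then gives $\P(L\le e^{-t})=\P(H_E(t)=0)\le Ce^{-ct}$. Since $L=(W_0L_0+W_1L_1)/2$, we have $\P(L\le Ax)\ge\P(W\le x)^2\,\P(L\le A)^2$ for all $A,x>0$. Hence $\P(W\le x)\le Cx^{c/2}$, and $W$ has a negative moment.
\end{proof}

\end{document}
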